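\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}[1]{\par\vspace{0.5cm}\noindent\textbf{#1}}
\newcommand{\sub}[1]{\par\vspace{0.2cm}\noindent\textsl{#1}}

\begin{document}

\title{\textbf{Lower bounds for the multiple poles of Igusa's $p$-adic zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an analytic function in $n$ variables over a $p$-adic field, and let $Z_{f,\chi}(s)$ be its Igusa zeta function for a character $\chi$. Segers showed that all poles have real part at least $-n/2$. We prove that this bound improves linearly with the order of the pole: a pole of order $m<n$ has real part at least $-n/2+(m-1)/4$, and a stronger bound holds when $m$ is close to $n$. No condition is imposed on $f$, $\chi$ or $p$. The constant $1/4$ cannot be replaced by a number larger than $1/2$. For functions that are nondegenerate with respect to their Newton polyhedron we obtain the optimal bound $-(n-m+1)/2$.
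\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Fix a finite extension $K$ of $\Q_p$. We write $R$ for its ring of integers, $P=\pi R$ for the maximal ideal and $q$ for the number of elements of $R/P$. The valuation is normalized by $\ord\pi=1$, and we put $|z|=q^{-\ord z}$ and $\ac z=z\pi^{-\ord z}$. Throughout, $\chi$ is a character of finite order of $R^\times$, and $\N=\{0,1,2,\ldots\}$.

\pa{(1.2)} To a $K$-analytic function $f$ on a compact open set $X\subset K^n$ one attaches
\[
Z_{f,\chi}(s)=\int_X\chi(\ac f(x))\,|f(x)|^s\,|dx| ,\qquad \re s>0,
\]
where $|dx|$ is the Haar measure that gives $R^n$ volume $1$. By a theorem of Igusa \cite{Ig}, this is a rational function of $t=q^{-s}$ whose poles have order at most $n$.

After cutting $X$ into balls and rescaling, one may assume that $X=R^n$ and that $f$ lies in the ring $R\langle x\rangle$ of power series over $R$ that converge on $R^n$. The poles then govern the number of solutions of $f\equiv0 \bmod P^i$. For trivial $\chi$, a pole of order $m$ with real part $-\alpha$ contributes a summand of size $i^{m-1}q^{(n-\alpha)i}$ to this number.

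\pa{(1.3)} Segers \cite{S1} deduced from a divisibility property of these numbers that, for $n>1$, every pole has real part at least $-n/2$. Quadratic forms show that this is optimal. A motivic version is proved in \cite{SVV}, and for $n=2,3$ the real parts below $-(n-1)/2$ are determined in \cite{S2}.

The bound $-n/2$ takes no account of the order. For the topological and motivic zeta functions, much more is known about the two highest orders. A pole of order $n$ has the form $-1/N$. This is due to Laeremans and Veys \cite{LV} for nondegenerate polynomials and to Nicaise and Xu \cite{NX} in general. Esterov \cite{Es} recently showed that a pole of order $n-1$ is a root of the Bernstein--Sato polynomial. For an arbitrary order $m$, the strong monodromy conjecture with multiplicities and a theorem of Saito \cite{Sa} would give the lower bound $-(n-m+1)$, which is weaker than $-n/2$ as long as $m\le n/2$.

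\pa{(1.4)} Let $s_0$ be a pole of $Z_{f,\chi}(s)$ of order at least $m$, where $1\le m<n$. Our main result, Theorem 4.2, states that
\begin{equation}\label{main}
\re s_0\ \ge\ -\frac n2+\frac{m-1}4 .
\end{equation}
The case $m=1$ is the theorem of Segers. In particular, a pole within distance $\delta$ of the line $\re s=-n/2$ has order at most $1+4\delta$, however large $n$ is. Theorem 4.2 also contains a refinement of (\ref{main}), which is $o(n)$ when $m/n\to1$.

The best statement one can hope for is
\begin{equation}\label{sharp}
\re s_0\ \ge\ -\frac n2+\frac{m-1}2 ,
\end{equation}
since equality occurs for $(x_1\cdots x_m)^2+x_{m+1}^2+\cdots+x_n^2$. We prove (\ref{sharp}) for all nondegenerate functions in Section 5. We expect it to hold in general, but for arbitrary $f$ we have neither a proof nor a counterexample.

\pa{(1.5)} The proof of (\ref{main}) is an induction on $n$, so we have to work in families. Section 2 prepares this, using the cell decomposition of Denef and Cluckers. In Section 3 we study $f$ modulo $P^k$. Outside finitely many cosets of $(P^{k/4})^n$ we integrate one variable at a time. On these cosets $f$ is a cubic polynomial. There we use Weyl differencing, familiar from the circle method \cite{Bi}, to bound orders of poles instead of sizes of sums. We combine this with the divisibility argument of \cite{S1} and with the elimination of a variable at the scale where the Hessian dominates, a device modelled on Fefferman and Phong \cite{FP}. Section 4 translates the outcome into the statement on poles.

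\section{Constructible functions}

\noindent\textbf{(2.1)} We use globally subanalytic sets and maps over $K$, see \cite{DD,C1}. This class is closed under first-order definitions, and every subanalytic surjection has a subanalytic section \cite[(3.6)]{DD}. Let $S$ be a subanalytic set. The word \emph{piecewise} means: on each part of a finite subanalytic partition of $S$.

An \emph{order function} on $S$ is a function $(\ord g)/N$ with $g:S\to K^\times$ subanalytic and $N\in\Z_{>0}$. If it is integer-valued, one can take $N=1$. A \emph{term} of \emph{degree} $r$ and \emph{exponent} $\ell$ is a function
\[
\mathbf 1_A\,q^{-\ell}\,a_1\cdots a_r ,
\]
where $A\subset S$ is subanalytic, $\ell,a_1,\ldots,a_r$ are order functions and $\ell$ is integer-valued. A function is \emph{constructible} if it is a $\Q$-linear combination of terms. We need three known facts.

\sub{Cell decomposition} \cite[Section 2]{C1}. Let finitely many order functions on a subanalytic set $A\subset S\times K$ be given. Then $A$ is a finite disjoint union of graphs $\{y\in D,\ u=c(y)\}$ and of cells
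\[
\{(y,u)\mid y\in D,\ \ b_1(y)<\ord(u-c(y))<b_2(y),\ \ u-c(y)\in\kappa K^{\times N}\}.
\]
Here $D$ and the centre $c:S\to K$ are subanalytic, $b_1,b_2$ are order functions, $\kappa\in K^\times$, and either inequality may be absent. On each cell, each given function has the form $a(y)+\varepsilon\ord(u-c(y))$ with $a$ an order function and $\varepsilon\in\Q$. For an integer-valued function, $N\varepsilon\in\Z$.

\sub{Integration} \cite[Section 4]{C1}. The integral of a constructible function over some of the variables is constructible, provided that it always converges absolutely.

\sub{Rectilinearization} \cite[Sections 4 and 6]{C2}. Call a subanalytic set a \emph{chart} if it is equipped with a surjection $\gamma$ onto some $\N^l$ whose components are order functions. Given finitely many order functions, $S$ has a finite partition into charts on which all of them are affine functions of $\gamma$.

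\pa{(2.2)} By rectilinearization, a constructible function can be written piecewise in the \emph{normal form}
\begin{equation}\label{nf}
\Phi=\sum_L Q_L(\gamma)\,q^{-L(\gamma)} ,
\end{equation}
where the $L$ are distinct linear forms over $\Z$ and the $Q_L$ are nonzero polynomials over $\Q$. On a given chart this expression is unique.

A \emph{bound} is a sequence $\theta=(\theta_r)_{r\ge0}$ with $\theta_0\ge\theta_1\ge\cdots$, in which each $\theta_r$ is an order function or one of the constants $\pm\infty$. We write $\Phi\prec\theta$ if $\Phi$ is a linear combination of terms each of which satisfies $\ell\le\theta_r$ on $A$. This property can be checked piecewise, and it is preserved by pull-back. It is not affected by adding bounded order functions to the $\theta_r$. A single order function stands for a constant sequence.

We write $\deg\Phi\le r_0$ if $\Phi$ is a linear combination of terms of degree at most $r_0$. This is the case of the bound with $\theta_r=+\infty$ for $r\le r_0$ and $\theta_r=-\infty$ for $r>r_0$.

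\pa{(2.3) Lemma.} \textsl{Let $\Phi,\Phi_1,\ldots,\Phi_j$ be constructible.}

(a) \textsl{If $\Phi\prec\theta$ and $\Phi\prec\theta'$, then $\Phi\prec(\min(\theta_r,\theta'_r))_r$.}

(b) \textsl{If $b$ is an integer-valued order function and the values of $q^b\Phi$ have bounded denominators, then $\Phi\prec b$.}

(c) \textsl{If $\deg(\Phi_1^2+\cdots+\Phi_j^2)\le r_0$, then $\deg\Phi_1\le r_0/2$.}

\sub{Proof.} Suppose that $\Phi\prec\theta$, and consider a chart on which (\ref{nf}) holds and on which the finitely many relevant $\theta_r$ are affine or infinite. We claim that
\begin{equation}\label{claim}
L(\gamma)\le\theta_{\deg Q_L}+O(1)\qquad\text{for every $L$ in (\ref{nf}).}
\end{equation}
Choose terms that exhibit $\Phi\prec\theta$. Partition the chart into smaller charts, with coordinates $\gamma'$, on which the indicator functions of these terms are constant and on which their order functions and $\gamma$ are affine in $\gamma'$.

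If the affine map $\gamma'\mapsto\gamma$ has rank $l$, the forms $L$ stay distinct and the $Q_L$ keep their degrees. By uniqueness of the normal form, one of the chosen terms is then nonzero on the small chart, has degree at least $\deg Q_L$, and has exponent $L(\gamma)$ up to a constant. So (\ref{claim}) holds there. The remaining small charts are mapped by $\gamma$ into finitely many affine hyperplanes. An affine function that is bounded above on $\N^l$ outside finitely many hyperplanes is bounded above on $\N^l$. This proves the claim, and (a) follows by applying it to $\theta$ and to $\theta'$.

For (b) we may assume $b=0$. Let $T_i$ be the shift by the $i$th basis vector $e_i$ of $\N^l$, and fix $L$ in (\ref{nf}). If $L'(e_i)\ne L(e_i)$, a power of $T_i-q^{-L'(e_i)}$ kills the summand of $L'$ and keeps that of $L$ nonzero. Suitable operators $T_i-q^{-L(e_i)}$ then reduce its polynomial to a nonzero constant. Hence $q^{-L}$ is a $\Q$-linear combination of shifts of $\Phi$. It therefore has bounded denominators, which means that $L\le0$.

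For (c), take a chart on which all $\Phi_i$ are in normal form. Regard them as elements of the Laurent polynomial ring $\Q[\gamma_1,\ldots,\gamma_l][q^{\pm\gamma_1},\ldots,q^{\pm\gamma_l}]$, graded by the degree in $\gamma$. Let $\delta$ be the largest degree that occurs. A sum of nonzero squares in this ring is nonzero, so $\sum\Phi_i^2$ has degree exactly $2\delta$. By (\ref{claim}), $2\delta\le r_0$. $\qquad\Box$

\pa{(2.4) Lemma.} \textsl{Let $J$ be a constructible function on $S\times R$ with $J\prec\theta$, where $\theta$ depends only on $y\in S$. Let $\rho:S\to\N$ be an order function. Then there are, piecewise, subanalytic functions $c_1,\ldots,c_j:S\to K$, pairwise incongruent modulo $P^\rho$, such that}
\[
\int_{R\setminus\bigcup_\nu(c_\nu+P^\rho)}J(y,u)\,|du|\ \prec\ (\theta_{\max(r-1,0)}+\rho)_r .
\]

\sub{Consequence.} If $J(y,u)$ depends only on $y$ and on $u\bmod P^\rho$, and $\deg J\le r_0$, then $\deg\int_RJ\,|du|\le r_0+1$. Indeed, each omitted ball in $R$ contributes $q^{-\rho}J(y,c_\nu(y))$.

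\sub{Proof.} Choose terms that exhibit $J\prec\theta$, and decompose the set $A$ of each into cells adapted to its order functions. Let the $c_\nu$ represent the classes modulo $P^\rho$ of all centres. Graphs have fibres of measure zero, so it suffices to treat one term, of degree $r$, on one cell, with centre $c$. Put $i=\ord(u-c)$. For fixed $y$, the functions $\ell,a_1,\ldots,a_r$ are affine in $i$.

First integrate over the part of the fibre where $i<\rho$. When this part is not empty, $i$ runs through a progression $i_0,i_0+N,\ldots,i_1$ whose ends are order functions. The set with a given value of $i$ has measure $q^{-i}$ times a rational constant. Summing a polynomial times a geometric sequence, we obtain
\[
q^{-\ell(i_1)-i_1}Q_1-q^{-\ell(i_0)-i_0}Q_0 ,
\]
where $Q_0,Q_1$ are polynomials over $\Q$ of degree at most $r+1$ in order functions of $y$. Both exponents are at most $\theta_r+\rho$.

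It remains to subtract the contributions of the balls $c_\nu+P^\rho$ that do not contain $c$. On such a ball $i$ is constant and less than $\rho$. Membership of the cell depends there only on $u\bmod P^{\rho+C}$, for a constant $C$. So the ball meets the fibre in a set whose measure is piecewise a constant multiple of $q^{-\rho}$. This gives terms of degree $r$ and exponent at most $\theta_r+\rho$. $\qquad\Box$

\section{A theorem on families of integrals}

\noindent\textbf{(3.1)} A \emph{test function} is a locally constant function $\phi:K\to\Q$ with compact support and with $\int_K\phi=0$. Given $\phi$, we fix $C\in\N$ such that $\phi$ is supported in $P^{-C}$ and invariant under translation by $P^C$. The mean of $\phi$ over a ball takes only finitely many values, and it is zero on every coset of $P^j$ with $j\le-C$. This has the following consequence.

\begin{quote}
$(*)$ Suppose that a map $g$ from a ball $D\subset K$ to $K$ multiplies all distances by the same factor, and that the ball $g(D)$ is a coset of $P^j$ with $j\le -C$. Then $\int_D\phi(g(z))\,|dz|=0$.
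\end{quote}

A \emph{family} in $n$ variables is a subanalytic function $F:S\times R^n\to K$ such that every $F(y,\cdot)$ is a power series converging on $R^n$. Each coefficient is a subanalytic function of $y$. Let $k:S\to\N$ be an order function. We say that $F$ has \emph{level} $k$ if all its coefficients of degree at least $2$ lie in $P^{-k}$. A \emph{box} is a set $B=\prod_j(b_j+P^{\rho_j})$, where the $b_j:S\to R$ are subanalytic and the $\rho_j:S\to\N$ are order functions. We study the constructible function
\[
I(F,B,\phi)=\int_B\phi(F(y,x))\,|dx|
\]
of $y$. From now on $y$ is usually omitted. Constants, including those implied by $O(1)$, do not depend on $y$.

Our starting point is the divisibility argument of \cite{S1}, in the following form.

\pa{(3.2) Lemma.} \textsl{If $F$ has level $k$, then $I(F,R^n,\phi)\prec nk/2$.}

\sub{Proof.} Put $\sigma=\lceil(k+C)/2\rceil$. On each coset of $(P^\sigma)^n$, the function $F$ is affine modulo $P^C$. The integral over this coset is thus $q^{-n\sigma}$ times the mean of $\phi$ over a ball. Hence $q^{n\sigma}I(F,R^n,\phi)$ has bounded denominators, and Lemma 2.3(b) applies. $\qquad\Box$

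\pa{(3.3) Lemma.} \textsl{Let $a\in K^\times$ and $\sigma\in\Z$ satisfy $\ord(4a)+2\sigma\le-C$. Then, for $b,w\in K$,}
\[
\int_{b+P^\sigma}\phi(az^2+w)\,|dz|=
\begin{cases}
0&\text{if }b\notin P^\sigma,\\
q^{\lfloor(\ord a)/2\rfloor}\phi_a(w)&\text{if }b\in P^\sigma,
\end{cases}
\]
\textsl{where $\phi_a$ is a test function that depends only on $\phi$ and on the class of $a$ modulo squares.}

\sub{Proof.} If $b\notin P^\sigma$, cut the domain into balls $z_0+2P^\sigma$. On each of them $z\mapsto az^2+w$ multiplies distances by $|2az_0|$, and its image is a coset of $4az_0P^\sigma$. Since $\ord z_0<\sigma$, the integral vanishes by $(*)$.

It follows that the integral over $P^\sigma$ is the same for all admissible $\sigma$. Write $a=a_0v^2$, where $a_0$ is a fixed representative of its square class with $\ord a_0\in\{0,1\}$. The substitution $z\mapsto z/v$ gives the formula with $\phi_a(w)=\int_{P^{-j}}\phi(a_0z^2+w)\,|dz|$, for a fixed large $j$. This is a test function. $\qquad\Box$

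\pa{(3.4)} We will diagonalize quadratic forms without assuming $p\neq2$. For every quadratic form $F_2$ over $K$ there is a matrix $M$ over $R$ such that $F_2(Mx)$ is diagonal and $\ord\det M$ is bounded in terms of $n$ and $K$.

Indeed, at one of the vectors $e_i$, $e_i+e_j$, the absolute value of $F_2$ equals the largest absolute value of its coefficients. Take this vector as the first element of a basis of $R^n$. Then $F_2=a(x_1^2+x_1L(x'))+F_2(0,x')$, with $L$ a linear form over $R$ in $x'=(x_2,\ldots,x_n)$. The substitution $(x_1,x')\mapsto(x_1-L(x'),2x')$ splits off $ax_1^2$, and we continue with $x'$.

In a family, $M$ can be chosen subanalytic. The lattice $MR^n$ has bounded index in $R^n$, so it is piecewise constant.

\pa{(3.5) Proposition.} \textsl{If $F$ is a polynomial in $x$ of degree at most $\mu$, where $\mu\ge2$, then}
\[
\deg I(F,B,\phi)\le(1-2^{2-\mu})\,n .
\]

\sub{Proof.} After an affine substitution we may take $B=R^n$. We argue by induction on $\mu$.

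Let $\mu=2$. By (3.4), splitting $R^n$ into cosets of $MR^n$ reduces us to $F=F(0)+\sum_j(a_jx_j^2+b_jx_j)$. For subanalytic $a$ and $b$ we have, piecewise,
\[
\int_R\phi(az^2+bz+w)\,|dz|=q^{-\ell}\phi'(w+c),
\]
where $\ell$ is an order function, $c$ is subanalytic and $\phi'$ is a fixed test function, possibly zero. For large $|a|$, complete the square and use Lemma 3.3. For bounded $|a|$ and large $|b|$, use $(*)$. If both are bounded, the integral depends only on $w$ and on the finitely many classes of $(a,b)$ modulo $P^C$. Applying this formula $n$ times shows that $I(F,R^n,\phi)$ has degree $0$.

Let $\mu\ge3$, and consider the constructible function
\[
\Phi(w)=\int_{R^n}\phi(F(x)-w)\,|dx|
\]
on $S\times K$. It is invariant under $P^C$ and has mean zero on every coset of $P^{-C}$. Take a cell decomposition of $S\times K$ adapted to $\Phi$. There is a constant $C'$ with the following property: if $\ord(w-c)\le-C'$ for every centre $c$, then $w+P^{-C}$ lies in the fibre of a single cell and has constant distance to its centre. Then $\Phi$ is constant on this coset, hence zero on it.

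The support of $\Phi$ therefore consists of a bounded number of cosets of $P^C$. Piecewise, we find subanalytic functions $w_1=0,w_2,\ldots,w_j$, pairwise incongruent modulo $P^C$, whose cosets cover this support. Put $\tilde\phi(v)=\int_K\phi(v+w)\phi(w)\,|dw|$, which is again a test function. Then
\[
q^{-C}\sum_{\nu}\Phi(w_\nu)^2=\int_K\Phi(w)^2\,|dw|
=\int_{R^n}\int_{R^n}\tilde\phi\bigl(F(x+h)-F(x)\bigr)\,|dx|\,|dh| .
\]
The family $F(x+h)-F(x)$, with parameters $(y,h)$, has degree at most $\mu-1$ in $x$. So the inner integral has degree at most $(1-2^{3-\mu})n$. It depends on $h$ only modulo $P^\rho$, for an order function $\rho$ on $S$ determined by the coefficients of $F$. By the consequence of Lemma 2.4, integration over $h$ raises the degree by at most $n$. Lemma 2.3(c) now gives
\[
\deg\Phi(0)\le\tfrac12\bigl(n+(1-2^{3-\mu})n\bigr)=(1-2^{2-\mu})n .\qquad\Box
\]

\pa{(3.6) Lemma.} \textsl{Let $F$ be a family of level $k$ in $n$ variables and let $B$ be a box. Let $\rho:S\to\N$ be an order function with $\rho\ge\rho_j$ for all $j$, and let $\theta$ be a bound on $S$. Suppose that $I(F',B',\phi)\prec\theta$ for all families $F'$ of level $k$ in $n-1$ variables over $S\times R$ and all boxes $B'$ with $\rho_j'\le\rho$. Then, piecewise,}
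\[
I(F,B,\phi)=\Psi+\sum_\nu I(F,B_\nu,\phi),\qquad\Psi\prec(\theta_{\max(r-1,0)}+\rho)_r ,
\]
\textsl{where the finitely many boxes $B_\nu$ are cosets of $(P^\rho)^n$.}

\sub{Proof.} Regard $x_1$ as a parameter. This gives a family of level $k$ in $n-1$ variables. Apply Lemma 2.4 to its integral, extended by zero for $x_1\notin b_1+P^{\rho_1}$. Each omitted ball is contained in $b_1+P^{\rho_1}$ or disjoint from it. Up to a function with the required bound, we are left with finitely many boxes whose first factor is a coset of $P^\rho$. On each of them we repeat the argument with $x_2$, and so on. $\qquad\Box$

\pa{(3.7) Theorem.} \textsl{Let $F$ be a family of level $k$ in $n$ variables, $B$ a box with $\rho_j\le k/4+O(1)$ for all $j$, and $\phi$ a test function. Then}
\[
I(F,B,\phi)\ \prec\ \Bigl(\bigl(\tfrac n2-\tfrac r4\bigr)k\Bigr)_r .
\]

\sub{Proof.} We use induction on $n$. For $n=0$, the function $\phi(F)$ is a combination of terms of degree $0$ and exponent $0$.

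Let $n\ge1$. Choose an order function $\rho=k/4+O(1)$ with values in $\N$ such that $\rho\ge\rho_j$ for all $j$ and $4\rho\ge k+C$. For $r\ge1$ we have
\[
\Bigl(\frac{n-1}2-\frac{r-1}4\Bigr)k+\frac k4=\Bigl(\frac n2-\frac r4\Bigr)k ,
\]
and for $r=0$ we have $(n-1)k/2+k/4\le nk/2$. By the induction hypothesis and Lemma 3.6, we may therefore assume that $B$ is a coset of $(P^\rho)^n$. After a translation, $B=(P^\rho)^n$.

On $B$ the monomials of $F$ of degree at least $4$ take values in $P^C$, so we may delete them. Choose $M$ as in (3.4) for the quadratic part of $F$. Split $B$ into boundedly many sets $b+MB$ with $b\in B$, and substitute $x\mapsto b+Mx$. This reduces us to $B=(P^\rho)^n$ and
\[
F=(\text{affine})+a_1x_1^2+\cdots+a_nx_n^2+G_2+G_3 ,
\]
where $a_j\in P^{-k}$, the quadratic form $G_2$ has coefficients in $P^{\rho-k}$ and the cubic form $G_3$ has coefficients in $P^{-k}$. Write $I$ for the integral. By Proposition 3.5,
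\begin{equation}\label{half}
\deg I\le n/2 .
\end{equation}
In view of Lemma 2.3(a), it is enough to find a bound for $I$ that is at most $(n/2-r/4)k$ for $r\le n/2$.

We may assume that $|a_1|\ge|a_j|$ for all $j$. Put $e=k+\ord a_1\in\N\cup\{\infty\}$. Let $C_0=\ord(4\pi)$. Choose a constant $C_1\ge2C_0$ so large that
\begin{equation}\label{const}
\rho-C_1\le k/4\qquad\text{and}\qquad 3\rho-k-C_1\le-C-\ord4 .
\end{equation}

\textsl{Case 1: $e\ge\rho-C_1$.} Substitute $x=\varpi z$, with $\varpi$ subanalytic of valuation $\rho$. All coefficients of degree $2$ and $3$ now lie in $P^{3\rho-k-C_1}$. We get a family of level $k/4+O(1)$ on $R^n$, and Lemma 3.2 yields
\[
I\prec n\rho+nk/8=3nk/8+O(1).
\]
For $r\le n/2$ we have $3n/8\le n/2-r/4$, as required.

\textsl{Case 2: $e<\rho-C_1$.} Substitute $x=\varpi z$, with $\varpi$ subanalytic of valuation $e+C_0$. The domain becomes $(P^\sigma)^n$, where $\sigma=\rho-e-C_0\ge C_0$. Put $a=a_1\varpi^2$, $k'=k-3e$ and $z'=(z_2,\ldots,z_n)$. By (\ref{const}),
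\begin{equation}\label{large}
k'\ge0,\qquad \ord a=2C_0-k',\qquad\ord(4a)+2\sigma\le-C .
\end{equation}
We can write
\[
F=(\text{affine in }z')+aH,\qquad H=bz_1+z_1^2+\sum_{j\ge2}\frac{a_j}{a_1}z_j^2+4\pi E(z),
\]
where $b\in K$ and $E\in R[z]$ has only monomials of degree $2$ and $3$.

Suppose that $b\notin P^\sigma$. For fixed $z'\in(P^\sigma)^{n-1}$, the map $z_1\mapsto F$ on $P^\sigma$ then multiplies distances by $|ab|$. So $I=0$ by (\ref{large}) and $(*)$.

Suppose that $b\in P^\sigma$, so that $b\in4P$. Then $\frac12\partial H/\partial z_1\equiv z_1\bmod 2P$. By Hensel's lemma, this polynomial has a unique root $z_1=\zeta(z')$ in $R\langle z'\rangle$. The function $\zeta$ is subanalytic in $(y,z')$, because its value is the only root in $R$. Taylor's formula gives
\[
H=H(\zeta(z'),z')+(z_1-\zeta(z'))^2U,\qquad U\in1+4\pi R\langle z\rangle .
\]
The series $U$ has a square root in $1+2\pi R\langle z\rangle$. For fixed $z'$, the map $z_1\mapsto(z_1-\zeta(z'))\sqrt U$ is an isometry of $R$. It sends $P^\sigma$ onto a coset of $P^\sigma$, and this coset contains $0$ if and only if $\zeta(z')\in P^\sigma$. For $z'\in(P^\sigma)^{n-1}$, the last condition is equivalent to $\zeta(0)\in P^\sigma$. By Lemma 3.3 we therefore have, piecewise, either $I=0$ or
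\[
I=q^{-n(e+C_0)+\lfloor(\ord a)/2\rfloor}\,I\bigl(F',(P^\sigma)^{n-1},\phi_a\bigr),
\]
where $F'$ is obtained from $F$ by putting $z_1=\zeta(z')$.

The family $F'$ has level $k'$, and $\sigma=k/4-e+O(1)\le k'/4+O(1)$. By the induction hypothesis, $I$ admits the bound with $r$th member
\[
ne+\frac{k'}2+\Bigl(\frac{n-1}2-\frac r4\Bigr)k'
=\Bigl(\frac n2-\frac r4\Bigr)k-\Bigl(\frac n2-\frac{3r}4\Bigr)e .
\]
For $r\le n/2$ this is at most $(n/2-r/4)k$. $\qquad\Box$

\pa{(3.8)} For terms of very high degree we can also use Proposition 3.5 with $\mu>3$. For integers $1\le d\le n$, put
\[
\omega_d(j)=\max\bigl(4,\ 2+\lceil\log_2(j/d)\rceil\bigr),\qquad
\beta(n,d)=\frac d2+\sum_{j=d+1}^n\frac1{\omega_d(j)} .
\]

\noindent\textbf{Proposition.} \textsl{Let $F$ be a family of level $k$ in $n$ variables, and let $B$ be a box with $\rho_j\le k/\omega_d(n)+O(1)$. Then $I(F,B,\phi)\prec\theta$, where $\theta_r=+\infty$ for $r<n-d$ and $\theta_r=\beta(n,d)k$ for $r\ge n-d$.}

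\sub{Proof.} Fix $d$. If $n\le4d$, then $\beta(n,d)=n/2-(n-d)/4$ and Theorem 3.7 applies. For $n>4d$ we use induction on $n$. Put $\omega=\omega_d(n)$, and choose $\rho=k/\omega+O(1)$ with $\rho\ge\rho_j$ and $\omega\rho\ge k+C$.

Since $\omega_d(n-1)\le\omega$, the induction hypothesis allows us to apply Lemma 3.6. The function $\Psi$ has the required bound, because $\beta(n-1,d)+1/\omega=\beta(n,d)$. On each $B_\nu$, the function $F$ agrees modulo $P^C$ with a polynomial of degree at most $\omega-1$. As $2^{\omega-3}<n/d$, Proposition 3.5 shows that $I(F,B_\nu,\phi)$ has degree less than $n-d$. $\qquad\Box$

\section{The multiple poles of Igusa's zeta function}

\noindent\textbf{(4.1)} Let $f\in R\langle x\rangle$ and $X=R^n$, and write $Z_{f,\chi}=\sum_kz_kt^k$. Put
\[
\phi=\chi\cdot\mathbf 1_{R^\times}\quad\text{if }\chi\ne1,\qquad
\phi=\mathbf 1_{R^\times}-q\,\mathbf 1_{\pi R^\times}\quad\text{if }\chi=1 .
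\]
In both cases $\phi$ is a complex linear combination of test functions. The number $I_k=\int_{R^n}\phi(\pi^{-k}f(x))\,|dx|$ equals $z_k$ in the first case and $z_k-qz_{k+1}$ in the second. Hence $\sum_kI_kt^k$ is equal to $Z_{f,\chi}$ or to $(1-q/t)Z_{f,\chi}+qz_0/t$. Every pole of $Z_{f,\chi}$ other than $t=q$ is thus a pole of this series, of the same order.

Let $1\le m\le n$ and $d=n-m+1$. We apply Proposition 3.8 to the family $F=\lambda f$ over $S=\{\lambda\in K\mid\ord\lambda\le0\}$, which has level $k=-\ord\lambda$. Then we put $\lambda=\pi^{-k}$.

By cell decomposition in $K$, there is an $N$ such that, for large $k$ in a fixed class modulo $N$, the indicator functions that occur are constant and the order functions are affine in $k$. On such a class, a term of degree $r$ is eventually zero or of the form $Q(k)q^{-\alpha k}$ with $\deg Q\le r$. In the latter case $\alpha\le\beta(n,d)$ whenever $r\ge m-1$. The generating series of such a term has poles only on the line $\re s=-\alpha$, and their order is at most $r+1$. So a pole of $\sum I_kt^k$ of order at least $m$ has real part at least $-\beta(n,d)$.

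If $m<n$, then $\beta(n,d)\ge d/2\ge1$, so the same inequality holds for a pole at $t=q$. Moreover $\beta(n,d)\le d/2+(n-d)/4$. With the reduction in (1.2), we have proved our main result.

\pa{(4.2) Theorem.} \textsl{Let $f$ be a $K$-analytic function on a compact open subset of $K^n$, and let $\chi$ be a character of $R^\times$. Let $1\le m<n$, and let $s_0$ be a pole of $Z_{f,\chi}(s)$ of order at least $m$. Then}
\[
\re s_0\ \ge\ -\beta(n,n-m+1)\ \ge\ -\frac n2+\frac{m-1}4 .
\]

\sub{Remark.} (i) The second inequality is strict exactly when $m-1>3n/4$. Since $\omega_d(j)\to\infty$ as $j/d\to\infty$, we have $\beta(n,n-m+1)=o(n)$ as $m/n\to1$.

(ii) The argument of (4.1) can also be applied to Proposition 3.5. If $f$ is a polynomial of degree $\mu\ge2$, it shows that every pole with real part different from $-1$ has order at most $1+(1-2^{2-\mu})n$.

\section{The optimal bound for nondegenerate functions}

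\noindent\textbf{(5.1)} Let $X=P^{a_1}\times\cdots\times P^{a_n}\subset R^n$, and let $f=\sum c_\nu x^\nu$ be a nonzero power series converging on $X$. Its Newton polyhedron $\Gamma$ is the convex hull of the sets $\nu+\R_{\ge0}^n$ with $c_\nu\ne0$. Faces are nonempty and need not be compact, and $\Gamma$ counts as a face. For a face $\tau$ put $f_\tau=\sum_{\nu\in\tau}c_\nu x^\nu$. For $\xi\in\R_{\ge0}^n$, let $\tau^\xi$ be the face of $\tau$ on which $\langle\xi,\cdot\rangle$ is minimal. We call $(f,X)$ \emph{nondegenerate} if no $f_\tau$ has a singular zero in $X\cap(K^\times)^n$.

We use toric charts, as in \cite{Va}. Subdivide $\R_{\ge0}^n$ into finitely many unimodular cones on which all functions $\xi\mapsto\min_\tau\langle\xi,\cdot\rangle$ are linear. A cone with generators $\xi_1,\ldots,\xi_n$ gives a map $h$, defined by $x_j=\prod_iy_i^{\xi_{ij}}$, which is an automorphism of $(K^\times)^n$. For $1\le c\le n$, write $y=(y',z)$ with $y'=(y_1,\ldots,y_c)$, and put $\xi=\xi_1+\cdots+\xi_c$. With $N_i=\min_\tau\langle\xi_i,\cdot\rangle$ we have
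\begin{equation}\label{toric}
f_\tau\circ h=y_1^{N_1}\cdots y_c^{N_c}\,g_\tau(y',z),\qquad
f_{\tau^\xi}\circ h=y_1^{N_1}\cdots y_c^{N_c}\,g_\tau(0,z),
\end{equation}
where $g_\tau$ is analytic on $h^{-1}(X)$.

\sub{Remark.} The usual local condition asks only that $f_\tau$ has no singular zero in $(K^\times)^n$ for compact $\tau$. It implies that $(f,(P^a)^n)$ is nondegenerate for large $a$. Otherwise some $f_\tau$ has singular zeros in $(K^\times)^n$ that tend to $0$. A subsequence comes from points of $R^n$ in one chart which, after renumbering, converge to $(0,z)$ with $z\in(K^\times)^{n-c}$. Since $h(0,z)=0$, all entries of $\xi$ are positive and $\tau^\xi$ is compact. But $z$ is a singular zero of $g_\tau(0,\cdot)$, which is impossible by (\ref{toric}).

\pa{(5.2) Proposition.} \textsl{If $(f,X)$ is nondegenerate, then all poles of}
\[
\sum_\tau(-1)^{\dim\tau}Z_{f_\tau,\chi}(s)
\]
\textsl{have real part $-1$. The sum runs over all faces of $\Gamma$.}

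\sub{Proof.} We begin with a variant of the Brianchon--Gram relation. For $\xi\in\R_{\ge0}^n\setminus\{0\}$ and every face $\tau_0$,
\begin{equation}\label{euler}
\sum_{\tau:\ \tau^\xi=\tau_0}(-1)^{\dim\tau}=0 .
\end{equation}
The sum is empty unless $\xi$ is constant on $\tau_0$. In that case $\tau_0\neq\Gamma$, and the tangent cone of $\Gamma$ along $\tau_0$, modulo the directions of $\tau_0$, is the cone over a polytope $Q$. The faces $\tau\ne\tau_0$ in the sum correspond to the faces of $Q$ on which $\xi$ is everywhere positive. As $\xi$ is not bounded above on $\Gamma$, the polytope $Q\cap\{\xi\ge\varepsilon\}$ is nonempty for small $\varepsilon>0$. Its faces are those just mentioned, together with pairs formed by a truncated face of $Q$ and its section by $\xi=\varepsilon$. These pairs cancel in Euler's relation. So the faces $\tau\ne\tau_0$ contribute $(-1)^{\dim\tau_0+1}$, which proves (\ref{euler}).

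For $w\in\N^n$, let $T_w=\{x\mid\ord x_j=w_j\text{ for all }j\}$. If $T_w\subset X$, let $Z_\tau(w)$ be the part of the integral $Z_{f_\tau,\chi}$ over $T_w$. Its poles have real part $-1$, because $f_\tau$ has no singular zero on $T_w$. It thus suffices to show that $\sum_\tau(-1)^{\dim\tau}Z_\tau(w)=0$ for all but finitely many $w$.

If not, there is a sequence of exceptions $w=\sum b_i\xi_i$ in one cone such that, after renumbering, $b_1,\ldots,b_c$ tend to infinity and $b_{c+1},\ldots,b_n$ are constant, with $c\ge1$. On $h^{-1}(T_w)$ the Jacobian of $h$ has constant absolute value. The coordinates $y'$ tend to $0$, while $z$ ranges over a fixed compact open set $V\subset(K^\times)^{n-c}$. By (\ref{toric}) and nondegeneracy, $g_\tau(0,\cdot)$ has no singular zero in $V$. Near each point of $V$, the function $g_\tau(y',\cdot)$ therefore either has no zero or can be taken as a coordinate. It follows that
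\[
\int_V\chi(\ac g_\tau(y',z))\,|g_\tau(y',z)|^s\,|dz|
\]
is independent of $y'$ for $y'$ close to $0$. So $Z_\tau(w)=Z_{\tau^\xi}(w)$ far enough in the sequence, and the alternating sum vanishes by (\ref{euler}). This is a contradiction. $\qquad\Box$

\pa{(5.3)} We can now exchange one unit of the order for one variable. For the first candidate pole of archimedean zeta functions, a similar reduction of the number of variables occurs in \cite{DNS}.

\vspace{0.2cm}

\noindent\textbf{Theorem.} \textsl{Let $(f,X)$ be nondegenerate, let $1\le m<n$, and let $s_0$ be a pole of $Z_{f,\chi}(s)$ of order at least $m$. If $\re s_0\ne-1$, then $s_0$ is a pole of $Z_{g,\chi}(s)$ for a nondegenerate pair $(g,X')$ in $n-m+1$ variables. In all cases,}
\[
\re s_0\ \ge\ -\frac{n-m+1}2 .
\]

\sub{Proof.} Since $n-m+1\ge2$, the inequality follows from the first assertion and the theorem of Segers. Let $m\ge2$ and $\re s_0\ne-1$. By induction, it is enough to find a nondegenerate pair in $n-1$ variables for which $s_0$ has order at least $m-1$.

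By Proposition 5.2, $s_0$ is a pole of order at least $m$ of $Z_{f_\tau,\chi}$ for some $\tau\ne\Gamma$. This face lies in a hyperplane $\langle\xi,\nu\rangle=N$ with $\xi=(\xi^1,\ldots,\xi^n)\in\N^n\setminus\{0\}$. Put $\lambda\cdot x=(\lambda^{\xi^j}x_j)_j$. Then $f_\tau(\lambda\cdot x)=\lambda^Nf_\tau(x)$ for $\lambda\in R\setminus\{0\}$, and so
\[
\bigl(1-q^{-\xi^1-\cdots-\xi^n-Ns}\bigr)Z_{f_\tau,\chi}(s)=\int_{X\setminus\pi\cdot X}\chi(\ac f_\tau)\,|f_\tau|^s\,|dx| .
\]
The first factor has only simple zeros, so the right-hand side has a pole of order at least $m-1$ at $s_0$.

Partition $X\setminus\pi\cdot X$ according to the first $j$ with $\ord x_j<a_j+\xi^j$. Only indices with $\xi^j>0$ occur. In the $j$th part, $u=x_j$ ranges over a compact subset of $K^\times$, and the other coordinates range over a product $X'$ of ideals. Let $g_u$ be the restriction of $f_\tau$ to $x_j=u$. By homogeneity, its zeta function on $X'$ is unchanged when $u$ is multiplied by $\lambda^{\xi^j}$ with $\lambda\in\ker\chi$. These elements form an open subgroup of $R^\times$. The right-hand side is thus a finite linear combination of functions $Z_{g_u,\chi}$, and one of them has a pole of order at least $m-1$ at $s_0$.

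It remains to check that $(g_u,X')$ is nondegenerate. Since $\xi^j>0$, distinct monomials of $f_\tau$ restrict to distinct monomials. So $g_u\ne0$, and each of its face functions is the restriction of $f_{\tau'}$ for a face $\tau'\subset\tau$. By Euler's identity $Nf_{\tau'}=\sum_i\xi^ix_i\,\partial f_{\tau'}/\partial x_i$, a singular zero of this restriction is a singular zero of $f_{\tau'}$. $\qquad\Box$

\pa{(5.4)} \textsl{Example.} The bound of Theorem 5.3 is attained for all $1\le m<n$ and all $K$. Take
\[
f=(x_1\cdots x_m)^2+x_{m+1}^2+\cdots+x_n^2,\qquad X=R^n .
\]
The exponents of the monomials are linearly independent, so $(f,X)$ is nondegenerate. Let $\psi$ be a nontrivial additive character of $K$, and let $k=-\ord\lambda$ tend to infinity. The Gauss integral $G(\lambda)=\int_R\psi(\lambda u^2)\,|du|$ has absolute value $\asymp q^{-k/2}$, and the sets $\ord u=j$ with $j<k/2-O(1)$ contribute nothing to it. The image of the Haar measure of $R^m$ under $u=x_1\cdots x_m$ has density $Q(\ord u)$, where $Q(j)=(1-q^{-1})^{m-1}\binom{j+m-1}{m-1}$. Hence
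\[
\int_{R^n}\psi(\lambda f)\,|dx|=Q(k/2)\,G(\lambda)^{n-m+1}\bigl(1+O(1/k)\bigr),
\]
which has absolute value $\asymp k^{m-1}q^{-(n-m+1)k/2}$.

The only critical value of $f$ is $0$. By Igusa's expansion \cite[Corollary 1.4.5]{De}, the integral is therefore, for large $k$, a finite linear combination of functions $\chi(\ac\lambda)|\lambda|^{s_0}k^r$, where $s_0$ is a pole of order greater than $r$ of one of the zeta functions of $f$. So one of them has a pole of order at least $m$ with real part $-(n-m+1)/2$. In particular, the best constant that can replace $1/4$ in Theorem 4.2 lies between $1/4$ and $1/2$.

\end{document}
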